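\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\title[Classifying isomorphisms between generalized Schur algebras]{Classifying the Characteristic-Free Isomorphisms between Generalized Schur Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The isomorphism problem for integral generalized Schur algebras of simple algebraic groups is solved. If a saturated set in a coset of the root lattice has at least two elements, then its algebra determines the Dynkin diagram and the set, with exactly two exceptions: one relates $G_2$ to $B_3$, the other $E_7$ to $B_{66}$. For classical and quantized $GL_n$ this turns the complement theorem of Fang, Henke and Koenig into a necessary and sufficient condition. For general linear groups the integral Morita equivalences are classified as well. Finally, generalized Schur algebras are constructed which are isomorphic over every field and for every $q\neq0$, but not Morita equivalent over $\Z$.
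\end{abstract}

\maketitle

\section{Introduction}

\subsection{Generalized Schur algebras and their isomorphisms}
Let $\Lambda^+(n,r)$ be the set of partitions of $r$ with at most $n$ parts. A saturated subset $\Pi$, that is, an ideal for the dominance order, defines a quotient $S(n,\Pi)=S(n,r)/I_\Pi$ of the classical or quantized Schur algebra. Fang, Henke and Koenig \cite[Theorem 6.3]{FHK} proved that
\[
S(n,\Pi)\simeq S(n,T_m\Pi),\qquad T_m(\la)=(m-\la_n,\dots,m-\la_1),
\]
whenever the partitions in $\Pi$ fit into an $n\times m$ rectangle. Two complements $T_m$ compose to a \emph{shift} $\la\mapsto\la+(t,\dots,t)$, which recovers the isomorphisms of \cite{BLM}. In his appendix to \cite{FHK}, Donkin extended the theorem to arbitrary finite sets, to integral forms and to reductive groups, where complements are replaced by automorphisms of the root datum. Bowman and Giannelli \cite{BG} constructed isomorphisms between subquotients which account for row and column cuts. Isomorphisms depending on the characteristic appear in \cite{HK}.

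These results give sufficient conditions for an isomorphism. This article determines all the integral isomorphisms between generalized Schur algebras of simple groups, as bijections of weights. We know of no earlier converse to the results above.

\subsection{The main result}
A generalized Schur algebra is a direct product over the cosets of the root lattice, so we work in one coset at a time. For $GL_n$ this means in one degree at a time. If $|\Pi|=1$, the algebra $S_\Z(\Pi)$ is a matrix ring. For all other sets, the Main Theorem \ref{main} says:

\emph{Let $\Pi,\Pi'$ be saturated sets with at least two elements, for irreducible root systems. Then $S_\Z(\Pi)\simeq S_\Z(\Pi')$ if and only if an isomorphism of Dynkin diagrams carries $\Pi$ to $\Pi'$, or both sets are $\{0,\om_1\}$ and the two types are $G_2$ and $B_3$, or $E_7$ and $B_{66}$.}

Theorem \ref{reducible} extends this to reducible root systems, under a hypothesis on the factors. For general linear groups we prove three further results.
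\begin{itemize}
\item[(a)] Complements and shifts are the only bijections induced by isomorphisms over $\Z$, or over $\Z[q,q^{-1}]$, or over $\C$ for all $q\ne0$ (Theorem \ref{GL}).
\item[(b)] The integral Morita equivalences are generated, on weights, by complements, by changing $n$ in the range $n\ge r$, and by one equivalence for $S(2,3)$. Any bijection of saturated sets which preserves the decomposition numbers at all complex roots of unity arises in this way (Theorem \ref{morita}).
\item[(c)] If the bijection may vary with the field and with $q$, the converse fails. For each $n\ge3$, complementing only a part of $\Pi$ gives infinitely many pairs of algebras which are isomorphic in every specialization to a field, but not over $\Z$ (Corollary \ref{localglobal}).
\end{itemize}
We do not classify the pairs in (c), nor the Morita equivalences between different root systems outside type $A$.

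\subsection{Outline of the article}
Section 2 recovers the partial order and the coefficients of Jantzen's sum formula from the algebra. Recovering the order first is also the strategy of Coulembier's classification of blocks of category $\mathcal O$ \cite{C}. Section 3 is the core of the proof. Starting from Stembridge's description of covers \cite{St}, it shows that only diagram automorphisms preserve these data. Section 4 identifies the root system, and Section 5 proves the Main Theorem. Sections 6 to 8 contain (a), (b) and (c).

\section{Setup and notation}

\subsection{Weights}
Root systems are irreducible unless stated otherwise. The Dynkin diagram $I$ is numbered as in Bourbaki. Tuples denote weights in the standard $\varepsilon$-coordinates, and trailing zeros may be omitted. We write $\la(i)=\langle\la,\al_i^\vee\rangle$, and $\la|_K$ for the restriction of this function to a subdiagram $K$.

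A \emph{class} $P$ is the set of dominant weights in one coset of the root lattice, with the dominance order. Its least element $\varpi$ is zero or a minuscule fundamental weight. An \emph{atom} is an element covering $\varpi$. Two elements of $P$ have a meet, their coordinatewise minimum in the basis of simple roots \cite{St}. A \emph{saturated set} is a finite non-empty order ideal of a class.

\subsection{Schur algebras}
Let $V(\la)$ be the simple module over $\Q$ of highest weight $\la$, with character $\chi(\la)$ and highest weight vector $v$. The algebra $S_\Z(\Pi)$ is the image of Kostant's form $U_\Z$ in $\prod_{\la\in\Pi}\End V(\la)$. It contains the weight idempotents $\xi_\la$, it is cellular, and it specializes to the generalized Schur algebra over every field \cite{D1,Doty}. For $\Pi\subseteq\Lambda^+(n,r)$ it is $S_\Z(n,r)/I_\Pi$.

The cell modules are the Weyl lattices $\Delta(\la)=U_\Z v$, with the contravariant form normalized by $(v,v)=1$. Let $\nabla(\la)\supseteq\Delta(\la)$ be the dual lattice. The simple $S_\Z(\Pi)$-modules are the modules $L_p(\la)$ over $\mathbb F_p$, for $p$ prime and $\la\in\Pi$.

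An isomorphism or Morita equivalence between $S_\Z(\Pi)$ and $S_\Z(\Pi')$ sends $V(\la)$ to $V(f\la)$ for some bijection $f:\Pi\to\Pi'$. We say that it \emph{induces} $f$.

\subsection{Jantzen numbers}
Put $Q(\la)=\nabla(\la)/\Delta(\la)$, and define positive rational numbers $J(\la,\nu)$, for dominant $\nu$, by
\[
\sum_\eta \log|Q(\la)_\eta|\;e^\eta=\sum_\nu\log J(\la,\nu)\;\chi(\nu).
\]
Thus $J(\la,\nu)=1$ unless $\nu<\la$. Put $h_\al=\langle\la+\rho,\al^\vee\rangle$. Jantzen's sum formula \cite[II.8.19]{J}, taken for all primes together, reads
\begin{equation}\label{sum}
J(\la,\nu)=\prod_{(\al,s)}\Big(\frac{h_\al-s}{s}\Big)^{\det w}.
\end{equation}
The product runs over the positive roots $\al$ and integers $0<s<h_\al$ such that $\la+\rho-s\al=w(\nu+\rho)$ for some $w$ in the Weyl group $W$. The pairs $(\al,s)$ and $(\al,h_\al-s)$ give the same factor and are counted once.

Let $K\subseteq I$. Restriction identifies the dominant weights $\nu\in\la-\sum_{i\in K}\mathbb N\al_i$ with the dominant weights of $K$ that are at most $\la|_K$. For such $\nu$,
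\begin{equation}\label{levi}
J(\la,\nu)=J(\la|_K,\nu|_K),
\end{equation}
since the weight spaces of $\Delta(\la)$ in this range make up the Weyl lattice for $K$, with its form.

The invariance of $J$ in the next lemma is closely related to Kulkarni's homological interpretation of the sum formula \cite{K}.

\begin{lem}\label{invariance}
If a Morita equivalence over $\Z$ induces $f$, then $J(f\la,f\nu)=J(\la,\nu)$ for all $\la,\nu\in\Pi$. This holds for reducible root systems too.
\end{lem}

\begin{proof}
The equivalence sends $L_p(\la)$ to $L_p(f_p\la)$ for a bijection $f_p$. It preserves lattices and reduction modulo $p$. Hence $L_p(f_p\la)$ occurs in the reduction of $V(f\la)$, and $f_p\la\le f\la$ for all $\la$. As $\Pi'$ is finite, $f_p=f$. So $f$ preserves the decomposition matrices for all $p$.

Up to scalars, $\Delta(\la)$ is the only lattice in $V(\la)$ all of whose simple quotients have highest weight $\la$. Indeed, if $M$ is a lattice with $M_\la=\Z v$, then $M/\Delta(\la)$ has no composition factor of highest weight $\la$. Moreover, $\nabla(\la)$ is the largest lattice $M\supseteq\Delta(\la)$ with the latter property. So the equivalence sends $Q(\la)$ to $Q(f\la)$. The numbers $J(\la,\nu)$ are determined by the composition factors of $Q(\la)$ and the decomposition matrices.
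\end{proof}

\subsection{Covers and their labels}
Suppose that $\la$ covers $\mu$, and let $A\subseteq I$ be the support of $\la-\mu$ in the basis of simple roots. By Stembridge's theorem (\cite{St}, restated in \cite[Section 2]{Ju}), $A$ is connected and one of the following holds.
\begin{itemize}
\item[(a)] $A=\{a\}$ and $\la-\mu=\al_a$.
\item[(b)] $|A|\ge2$, $\mu|_A=0$, and $\la-\mu$ is the dominant short root of $A$.
\item[(c)] $A$ has type $B_m$ with $m\ge2$, $\mu|_A=\om_m$ and $\la|_A=\om_1+\om_m$.
\item[(d)] $A$ has type $G_2$, $\mu\in\{\om_1,2\om_1\}$ and $\la-\mu=\al_1+\al_2$.
\end{itemize}
In a simply laced system all roots count as short. We call $J(\la,\mu)$ the \emph{label} of the cover. The following calculation is essentially known; see Juteau \cite{Ju}, who uses the decomposition numbers of covers to distinguish singularities.

\begin{lem}\label{labels}
The label is $\mu(a)+2$ in case {\rm(a)}, $2m+1$ in case {\rm(c)}, and $3$ or $7$ in case {\rm(d)}. In case {\rm(b)} it is given by
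\[
\begin{array}{c|ccccccccc}
A&A_m&B_m&C_m&D_m&E_6&E_7&E_8&F_4&G_2\\\hline
\text{label}&m+1&2&m&4&3&2&1&3&2
\end{array}
\]
In particular, the only cover with label $1$ is $0<\om_8$ in type $E_8$.
\end{lem}

\begin{proof}
The label is the Gram determinant of $\Delta(\la)_\mu$. Every weight of $\Delta(\la)$ strictly above $\mu$ lies in $W\la$. Since $|\mu+t\al_i|$ increases strictly for $t\ge0$, no $\mu+t\al_i$ with $t\ge2$ is a weight. So $\Delta(\la)_\mu$ is spanned by the vectors $F_iv_i$, where $\mu+\al_i\in W\la$ and $v_i$ generates that weight space. We have $(F_iv_i,F_iv_i)=\mu(i)+2$. For $i\ne j$, the number $(F_iv_i,F_jv_j)=(E_jv_i,E_iv_j)$ is $\pm1$ if $\mu+\al_i+\al_j\in W\la$, and zero otherwise.

In case (a) the matrix is $(\mu(a)+2)$. Up to signs of basis vectors, it is the Cartan matrix of the short simple roots of $A$ in case (b), and the tridiagonal matrix with diagonal $(2,\dots,2,3)$ and neighbouring entries $1$ in case (c). In case (d) it is $(3)$ or $\left(\begin{smallmatrix}4&1\\1&2\end{smallmatrix}\right)$. These matrices are non-singular, so the vectors form a basis, and the determinants are as stated.
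\end{proof}

\section{Combinatorics}

\subsection{Twins}
Suppose that two distinct weights $\la,\la'$ of a class have the same set of strictly smaller dominant weights. This set has a greatest element, the meet $\mu$ of $\la$ and $\la'$, and both weights cover $\mu$. We call $\la$ and $\la'$ \emph{twins} if, in addition, the two covers have the same label. Throughout this section, $A$ and $B$ are the supports of $\la-\mu$ and $\la'-\mu$. They are disjoint, since $\mu$ is the coordinatewise minimum.

Some twins come from symmetries. We define the \emph{symmetric sets} to be the following sets of covers of a weight $\mu$.
\begin{itemize}
\item In $A_{n-1}$, $n\ge3$: the covers of $\om_2+\om_{n-2}$ with supports $\{1\}$ and $\{n-1\}$.
\item In $A_{2k-1}$, $k\ge2$: the two covers of $\om_k$.
\item In $D_n$, $n\ge5$: for $\mu=\om_{n-2}$ or $\om_1+\om_{n-2}$, the covers with supports $\{n-1\}$ and $\{n\}$.
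\item In $D_4$: for $\mu=\om_2$ or $\om_2+\om_j$ with $j\in\{1,3,4\}$, the covers $\mu+\al_a$ with $\mu(a)=0$.
\item In $E_6$: the two covers of $\om_4$ with supports of type $A_2$.
\end{itemize}
A class contains at most one symmetric set. Every permutation of a symmetric set is induced by a diagram automorphism fixing $\mu$.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.3}\setlength{\arraycolsep}{4pt}
\begin{array}{r|l|l|l|l|l|c|c}
&K&\mu&\la&\la'&\nu&J(\la,\nu)&J(\la',\nu)\\\hline
1&A_2&(5,3,1)&(6,2,1)&(5,4,0)&(5,2,2)&6&\frac32\\
2&A_3&(3,2,1)&(4,1,1)&(3,3)&(3,1^3)&6&\frac23\\
3&A_3&(3,2,1)&(4,1,1)&(3,2,2,-1)&(3,1^3)&6&\frac23\\
4&A_4&(2,2,1,1)&(3,1^3)&(2,2,2)&(2,1^4)&6&\frac32\\
5&C_2&(4,2)&(5,1)&(4,4)&(4)&8&\frac32\\
6&B_3&\frac12(5,3,1)&\frac12(7,1,1)&\frac12(5,3,3)&\frac12(5,1,1)&11&\frac12\cdot4\\
7&B_n,\ n\ge3&(1,1)&(2)&(1^3)&0&\frac{2n+1}2&\frac{2n-2}3\cdot\frac3{n-1}\\
8&C_3&(2,2)&(3,1)&(2,2,2)&(2,1,1)&4&\frac13\cdot6\\
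9&C_4&(2,2)&(3,1)&(2,2,1,1)&(2,1,1)&4&6\\
10&C_4&(1,1)&(2)&(1^4)&0&5\cdot\frac25&\frac23\cdot3\cdot\frac34\\
11&C_{2k},\ k\ge3&(1^k)&(2,1^{k-2})&(1^{k+2})&(1^{k-2})&3k+4&\frac2{k+1}(k+1)\frac{k+1}4\\
12&D_n,\ n\ge7&(1^4)&(2,1,1)&(1^6)&(1,1)&2n-2&(n-4)\frac4{n-4}\\
13&D_n,\ n\ge4&(2^2,1^{n-4})&(2^2,1^{n-2})&(2^2,1^{n-3},-1)&(1^n)&2n&\frac2n
\end{array}
\]
\caption{In every row, $\nu<\mu$ and $J(\la,\nu)\ne J(\la',\nu)$.}\label{T1}
\end{table}

All other twins will be accounted for by Table \ref{T1}. Its last two columns list the factors of \eqref{sum}, which are found as follows. Compare the sets of entries of $\la+\rho$ and $\nu+\rho$, taking absolute values outside type $A$. If the sets differ in two entries, then $\al$ involves these two positions. If they differ in one entry, with $x$ replaced by $z$, then $\al$ involves the position of $x$, either alone or together with the position of an entry of absolute value $(x\pm z)/2$.

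For example, for $\la'$ in row 11 we have $x=k+3$ and $z=k-1$. The long root at $x$ has $(h_\al,s,\det w)=(k+3,2,-1)$. The entries $k+1$ and $2$ give $(2k+4,2,1)$ and $(k+5,4,1)$. The entry $2$ is absent when $k=3$, but the displayed factor then equals $1$. The same happens for $n=4$ in row 7 and for $n=8$ in row 12.

\begin{thm}\label{twins}
Let $\la,\la'$ be twins. Then either both lie in a symmetric set, or there is a subdiagram $K\supseteq A\cup B$ on which $(\mu,\la,\la')$ restricts to a row of Table \ref{T1}, up to an automorphism of $K$ and interchanging $\la$ and $\la'$.
\end{thm}

\begin{proof}
We use four observations, each of which also holds for $(\la',B)$.
\begin{itemize}
\item[(i)] For $i\notin A$ we have $\mu(i)>\la(i)\ge0$ if $i$ is adjacent to $A$, and $\mu(i)=\la(i)$ otherwise.
\item[(ii)] If $K$ is connected and does not contain $A$, then $\la|_K$ is zero or minuscule. Otherwise there is a dominant $\nu<\la$ with $\la-\nu$ supported in $K$, and then $\nu\not\le\mu$.
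\item[(iii)] In particular, if $\la$ is non-zero at two distinct nodes, the path joining them contains $A$.
\item[(iv)] Outside type $A$, a minuscule node is an end node. In rank two with a multiple edge, the long node is not minuscule.
\end{itemize}

\textbf{Step 1: $|A|\ge2$.} Since $A\ne I$, case (d) does not occur. We claim that $\la$ vanishes outside $A$, except possibly in case (b) with $A$ of type $B_m$, $m\ge2$. In case (c), and in case (b) of type $A_m$, the weight $\la$ is non-zero at both ends of $A$. The paths from an outside node to these two ends cannot both contain $A$. In case (b) of type $C_m$ ($m\ge3$), $D$ or $E$, the weight $\la$ is non-zero at a node of $A$ from which no path containing $A$ starts. So the claim follows from (iii).

Suppose that $\la$ falls under case (c). Its label is at least $5$, and $A$ contains the only multiple edge of $I$. If $B=\{b\}$, then $\la(b)=0$ gives $\mu(b)\le1$, so the label is at most $3$. If $|B|\ge2$, then $\mu|_B=0$, so $A$ and $B$ are not adjacent. The claim for $\la'$ then gives $\mu|_A=\la'|_A=0$. Both conclusions are false, so case (c) occurs for neither twin. Hence $\mu|_A=0$, and $A$ and $B$ are not adjacent. In particular $|I\setminus A|\ge2$.

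Suppose that $A$ is not of type $B_m$. The label is then at least $3$, and $\mu|_B=\la|_B=0$. By Lemma \ref{labels}, $|B|\ge2$ and $B$ is not of type $B_m$ either. By the claim, the set of nodes where $\mu\ne0$ is the set of neighbours of $A$, and also that of $B$. As $I$ is a tree, it is a single node $k$. So $A$ and $B$ are components of $I\setminus\{k\}$, each with at least two nodes and with equal labels. The possibilities are the middle nodes of $A_{2k-1}$ and $E_6$, the node $k\ge3$ of $C_{2k}$, and the node $4$ of $D_n$ for $n\ge7$. (In $E_7$ and $E_8$ the available pairs of labels are $\{3,4\}$, $\{3,5\}$ and $\{4,5\}$.) In each case $\mu=\om_k$, and we obtain a symmetric set, row 11 or row 12.

Suppose that $A$ is of type $B_m$. The label is $2$, so $B=\{b\}$ with $\mu(b)=0$. Since $b$ is not adjacent to $A$, the diagram is $B_n$ or $C_n$. In $B_n$ we have $A=\{k+1,\dots,n\}$, and (iii) gives $\la=\om_{k+1}$ and $\mu=\om_k$. By (i) the only neighbour of $b$ is $k$, so $b=1$ and $k=2$. This is row 7. In $C_n$ we have $A=\{n-1,n\}$ and $\mu(n-2)\ge1$. If $b<n-3$, then $\la'(n-2)\ge1$ contradicts (ii) and (iv) on the last four nodes. So $b=n-3$, and $\mu(n-2)=\la'(n-2)+1\le2$. The last four nodes give row 9 or row 10.

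\medskip
By symmetry we may now assume that $A=\{a\}$ and $B=\{b\}$. Equality of the labels means that $\mu(a)=\mu(b)=:t$. We need a fifth observation.
\begin{itemize}
\item[(v)] Suppose that $b$ has a neighbour $l$ off the path from $a$ to $b$. Then $\la$ restricts to $\om_l$ on the component of $I\setminus\{a\}$ containing $b$, we have $\mu(l)=1$, and the edge $bl$ is simple.
\end{itemize}
Indeed, $\la(l)=\mu(l)\ge-\langle\al_b,\al_l^\vee\rangle\ge1$, and (ii) gives the first two assertions. If the edge were multiple, $l$ would therefore be long, contradicting (ii) and (iv) on $\{b,l\}$.

\textbf{Step 2: $a$ and $b$ are adjacent.} By (ii), both $t+\langle\al_a,\al_b^\vee\rangle$ and $t+\langle\al_b,\al_a^\vee\rangle$ lie in $\{0,1\}$. So either $t=2$ and the edge is simple or double, giving row 1 or row 5, or $t=1$ and the edge is simple. In the latter case we get a symmetric set if $I=\{a,b\}$. If $I$ is larger, (v) gives row 2.

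\textbf{Step 3: $a$ and $b$ have a common neighbour $k$.} Put $K=\{a,k,b\}$. If $K$ is $B_3$ or $C_3$, number it so that $(a,k,b)=(1,2,3)$. The weight $\la|_{\{2,3\}}$ has the values $\mu(2)-1$ and $t$, and is zero or minuscule. For $B_3$ this forces $\mu(2)=1$ and $t\le1$, giving row 6 or row 7. For $C_3$ we also have $\mu(2)-2=\la'(2)\ge0$, so $\mu|_K=2\om_2$. This is row 8.

Let $K$ be of type $A_3$. Then $\mu(k)\ge1$ and $\mu(k)-1+t\le1$. If $t=1$ we get row 3. If $t=0$ and one of $a,b$ is not an end node of $I$, then (v) gives row 4.

It remains to treat $t=0$ with two end nodes. Then $I$ is $A_3$ or $D_n$. By (ii) on $I\setminus\{a\}$, either $\mu=\om_k$ or $\mu=\om_k+\om_j$ with $j\ne a,b$. In $A_3$ both possibilities give symmetric sets. In $D_n$ we may take $\{a,b\}=\{n-1,n\}$, and the twins lie in a symmetric set unless $2\le j\le n-2$. In that case the subdiagram $\{j-1,\dots,n\}$ gives row 13.

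\textbf{Step 4: $a$ and $b$ have distance at least three.} Write the path as $a,k,\dots,k',b$. By (i), $\la(k')=\mu(k')\ge1$. So $b$ is an end node by (v), and by symmetry so is $a$. The connected diagram $I\setminus\{a\}$ has the interior minuscule node $k'$, so it is of type $A$. The same holds for $I\setminus\{b\}$. A multiple edge, or a branch node with its neighbours, would lie in one of these two subdiagrams. Hence $I$ is of type $A$, and $\mu=\om_k+\om_{k'}$ by (ii). The twins form a symmetric set.
\end{proof}

\subsection{Rigidity}

\begin{thm}\label{rigid}
Let $\Pi,\Pi'$ be saturated sets in the same class. Every order isomorphism $f:\Pi\to\Pi'$ preserving $J$ is the restriction of a diagram automorphism.
\end{thm}

\begin{proof}
Let $T$ be the symmetric set of the class, or $T=\emptyset$ if there is none. Suppose that $\la$ is minimal with $f\la\ne\la$. Then $\la$ and $f\la$ have the same strictly smaller weights $\nu$, and $J(\la,\nu)=J(f\la,\nu)$ for all of them. In particular they are twins. Table \ref{T1} and \eqref{levi} exclude the second alternative of Theorem \ref{twins}. So $\la$ and $f\la$ lie in $T$.

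Thus every weight moved by $f$ lies above or equals an element of $T$. As $T$ is an antichain, every moved element of $T$ is minimal among the moved weights. Hence $f(T\cap\Pi)\subseteq T$. Choose a diagram automorphism $\sigma$ which preserves the class and agrees with $f$ on $T\cap\Pi$. Then $\sigma^{-1}f$ satisfies the hypothesis and fixes $T\cap\Pi$ pointwise. By the first paragraph it moves no weight.
\end{proof}

\section{Recovering the root system}

\subsection{Atoms}\label{atoms}
Let $P(j,l)$ be the class of type $A_{j+l-1}$ with least element $(1^j,0^l)$, written as weakly decreasing integer vectors with sum $j$. Duality interchanges $P(j,l)$ and $P(l,j)$. The class $P(1,1)$ is a chain with labels $3,5,7,\dots$. The atoms of every other $P(j,l)$ are
\[
\theta=(2,1^{j-2},0^{l+1})\quad\text{if }j\ge2,\qquad
\theta'=(1^{j+1},0^{l-2},-1)\quad\text{if }l\ge2,
\]
with labels $j$ and $l$. Let $j\ge2$. Comparing partial sums shows that the least weight with a negative last entry is $\theta'$ if $l\ge2$, and is $\zeta=(2,1^{j-1},-1)$ if $l=1$.

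In any type, the neighbours of the support of a cover of $\mu$ are nodes where $\mu\neq0$. With this remark, Stembridge's list gives exactly one atom in each class outside type $A$. Table \ref{T2} lists all pairs of a least element $\varpi$ and an atom $\theta$, up to diagram isomorphism, with $B_1=A_1$. It records the label $g$ and the numbers $d=\dim V(\varpi)$ and $x=\dim V(\theta)/d$. In the first five rows,
\[
x=(g-1)(1+g/u).
\]

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|c|c|c|c}
\text{type}&\varpi&\theta&d&g&x&u\\\hline
A_{n-1},\ 2\le j\le n&(1^j)&(2,1^{j-2})&\binom nj&j&\frac{(j-1)(n+1)}{n-j+1}&n-j+1\\
B_n,\ n\ge1&\om_n&\om_n+\varepsilon_1&2^n&2n+1&2n&\infty\\
C_n,\ n\ge3&0&\om_2&1&n&(n-1)(2n+1)&1/2\\
C_n,\ n\ge3&\om_1&\om_3&2n&n-1&(n-2)(2n+1)/3&3/2\\
D_n,\ n\ge4&\om_n&\om_1+\om_{n-1}&2^{n-1}&n&2n-1&n-1\\\hline
E_8&0&\om_8&1&1&248\\
B_n,\ n\ge2&0&\om_1&1&2&2n+1\\
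G_2&0&\om_1&1&2&7\\
E_7&0&\om_1&1&2&133\\
F_4&0&\om_4&1&3&26\\
E_6&0&\om_2&1&3&78\\
E_7&\om_7&\om_2&56&3&114/7\\
E_6&\om_1&\om_5&27&4&13\\
D_n,\ n\ge4&0&\om_2&1&4&\binom{2n}2\\
D_n,\ n\ge5&\om_1&\om_3&2n&4&\frac13\binom{2n-1}2
\end{array}
\]
\caption{The atoms.}\label{T2}
\end{table}

\subsection{Coincidences}
We call $(\Pi,\Pi')$ an \emph{exceptional pair} if both sets are $\{0,\om_1\}$ and the two types are $G_2$ and $B_3$, or $E_7$ and $B_{66}$.

\begin{prop}\label{recover}
Let $\Pi\subseteq P$ and $\Pi'\subseteq P'$ be saturated sets for two root systems. Let $f:\Pi\to\Pi'$ be an order isomorphism which preserves labels and satisfies $\dim V(f\la)=\kappa\dim V(\la)$ for a constant $\kappa$. Assume either that $|\Pi|\ge3$, or that $|\Pi|=2$, $\kappa=1$ and the pair is not exceptional. Then a diagram isomorphism carries $P$ to $P'$.
\end{prop}

\begin{proof}
An atom $\theta\in\Pi$ and its image have the same $(g,x)$. We determine the distinct entries of Table \ref{T2} for which this happens.

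In the first five rows, $(g,x)$ determines $u$, and only the first and the fifth row can agree. These five rows have $x\le3$ if $g=2$, and $x\le14$ if $g=3$. If $g=4$, they have $x\le11$ or $x\in\{15,27\}$. The remaining values for $g=4$ are $13$, the sequence $28,45,\dots$ and the sequence $12,\frac{55}3,26,35,\dots$. So the two parts of the table do not meet, and the only possible coincidences are:
\begin{enumerate}
\item $G_2$ with $B_3$, or $E_7$ with $B_{66}$, all with $\varpi=0$;
\item $(D_g,\om_g)$ with $P(g,g-2)$, where $g\ge4$;
\item $(D_m,0)$ with $(D_n,\om_1)$, where $\binom{2n-1}2=3\binom{2m}2$, so that $n\ge8$.
\end{enumerate}
In (2) and (3) the values of $d$ differ, since $2^{g-1}<\binom{2g-2}g$ and $1<2n$. This settles the case $|\Pi|=2$.

Let $|\Pi|\ge3$. In each coincidence one of the classes, say $P$, has a single atom. So $\Pi$ contains a saturated set which is a chain $\varpi<\theta<\eta$, and its image is again saturated and a chain. We show that this is impossible.

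In (1), $\theta$ has a single cover. Its dimension is $14$ in $G_2$ and $21$ in $B_3$; it is $1539$ in $E_7$ and $8778$ in $B_{66}$. But here $\kappa=1$.

In (2), the only cover of $\theta$ in $D_g$ has support $I\setminus\{1,g-1\}$ and label $g-1$. In $P(g,g-2)$ the atom $f\theta$ has two covers. One has label $g-2$. The other has a negative last entry, so it lies above both atoms.

In (3), the covers of $(1,1)$ have labels $2$ or $4$, and those of $(1^3)$ have labels $3$ or $4$. So $m\ge5$, $\eta=(1^4)$ and $f\eta=(1^5)$. With $M=2m$ and $N=2n-1$, the dimensions give $\binom N4=5\binom M4$. Since $N>M$, the ratios $(N-i)/(M-i)$ increase for $0\le i\le3$. Hence $\binom N4/\binom M4\ge\big(\binom N2/\binom M2\big)^2=9$, a contradiction.
\end{proof}

\section{Isomorphisms between generalized Schur algebras}

We first construct the coincidences that do not come from diagrams.

\begin{lem}\label{small}
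The two algebras of an exceptional pair are isomorphic over $\Z$. Moreover, there is a Morita equivalence between $S_\Z(2,3)$ and $S_\Z(3,\{(1,1,1),(2,1,0)\})$ which induces the order isomorphism.
\end{lem}

\begin{proof}
For an $N\times N$ integer matrix $\Gamma$, give $M_N(\Z)$ the product $X*Y=X\Gamma Y$, and let $R(\Gamma)=\Z1\oplus M_N(\Z)$ be the ring obtained by adjoining a unit. For $U,V\in GL_N(\Z)$, the map $X\mapsto V^{-1}XU^{-1}$ gives $R(\Gamma)\simeq R(U\Gamma V)$. So $R(\Gamma)$ depends only on the Smith normal form of $\Gamma$.

Let $\Pi=\{\varpi<\theta\}$ and $S=S_\Z(\Pi)$. By its cell structure, $S$ has an ideal $\Delta(\theta)\otimes\Delta(\theta)$ with product $(a\otimes b)(c\otimes d)=(b,c)\,a\otimes d$, and the quotient is $\End_\Z\Delta(\varpi)$. If $\varpi=0$, the quotient is $\Z$. Thus $S\simeq R(\Gamma)$, where $\Gamma$ is the Gram matrix of $\Delta(\theta)$. In the exceptional pairs the non-zero weights of $\Delta(\theta)$ are extremal, and the zero weight space has determinant $2$. So the Smith form is $\diag(1,\dots,1,2)$ on both sides, of size $7$ or $133$.

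For any $\varpi$, put $\xi=\xi_\theta+\xi_\varpi$. Every weight idempotent is conjugate to one of these two, so $S\xi S=S$. We have $\xi S\xi\simeq R(1\oplus\Gamma_\varpi)$, where $\Gamma_\varpi$ is the Gram matrix of $\Delta(\theta)_\varpi$. For the two algebras in the second assertion this gives $R(\diag(1,3))$ and $R(\diag(1,1,3))$. In the latter ring the matrix units $E_{11}$ and $E_{22}$ are equivalent orthogonal idempotents. So $1-E_{11}$ generates the unit ideal, and its corner ring is the former ring. The quotients $\Z$ correspond to each other, so the least weights do too.
\end{proof}

\begin{thm}[Main Theorem]\label{main}
Let $\Pi,\Pi'$ be saturated sets with at least two elements, for irreducible root systems. A bijection $f:\Pi\to\Pi'$ is induced by an isomorphism $S_\Z(\Pi)\simeq S_\Z(\Pi')$ if and only if either
\begin{enumerate}
\item $f$ is the restriction of an isomorphism of Dynkin diagrams, or
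\item $(\Pi,\Pi')$ is an exceptional pair and $f(0)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
A diagram isomorphism lifts to the Kostant forms, so (1) is sufficient; this is Donkin's Principle 2 in \cite{FHK}. Lemma \ref{small} shows that (2) is sufficient.

Conversely, let an isomorphism induce $f$. Then $f$ preserves dimensions, and by Lemma \ref{invariance} it preserves $J$. Let $\la\in\Pi$ cover $\mu$. If the label is not $1$, then $J(f\la,f\mu)\ne1$, so $f\mu<f\la$. If the label is $1$, then $\mu=0$ by Lemma \ref{labels}. Hence $\dim V(f\mu)=1$, and again $f\mu=0<f\la$. The same applies to $f^{-1}$, so $f$ is an order isomorphism. If the pair is exceptional, (2) holds. Otherwise Proposition \ref{recover} identifies the two classes, and Theorem \ref{rigid} gives (1).
\end{proof}

For a reducible root system, a class is a product $\prod_iP_i$. We identify $P_i$ with the \emph{axis} on which all other coordinates are minimal. Call a saturated set $\Pi$ \emph{ample} if every $\Pi\cap P_i$ has at least three elements and contains the join of the atoms it contains. Some hypothesis of this kind is needed below, since a factor with $|\Pi\cap P_i|=1$ contributes only a matrix ring.

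\begin{thm}\label{reducible}
Let $\Pi,\Pi'$ be ample saturated sets for possibly reducible root systems without components of type $E_8$. The bijections induced by isomorphisms $S_\Z(\Pi)\simeq S_\Z(\Pi')$ are exactly the restrictions of diagram isomorphisms carrying $\Pi$ to $\Pi'$.
\end{thm}

\begin{proof}
Sufficiency is as before. Let an isomorphism induce $f$. A cover changes only one coordinate, so by \eqref{levi} all labels exceed $1$. Hence $f$ is an order isomorphism preserving $J$ and dimensions.

Two distinct atoms $\theta,\theta'\in\Pi$ lie on the same axis if and only if their join $\eta$ lies in $\Pi$ and $J(\eta,\theta)\ne J(\theta',\varpi)$. Indeed, for different axes the two numbers agree by \eqref{levi}. On a common axis $P(j,l)$ we have $\eta=(2,1^{j-1},0^{l-1},-1)$, and the numbers are $l+1$ and $l$.

A weight lies on an axis precisely when all the atoms below it do. So $f$ matches the axes. On each axis it satisfies the hypothesis of Proposition \ref{recover}, so by Theorem \ref{rigid} it is the restriction of a diagram isomorphism there. Finally, each weight is the join of its projections to the axes.
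\end{proof}

\section{Application: The converse of the complement theorem}

Let $d^e_{\la\nu}=[\Delta(\la):L(\nu)]$ be the decomposition numbers of the $q$-Schur algebra over $\C$ at a primitive $e$th root of unity, $e\ge2$. The sum formula for these Weyl modules \cite{JM} is obtained from the logarithm of \eqref{sum} by replacing $\log m$, for $m=s$ and $m=h_\al-s$, by $1$ if $e\mid m$ and by $0$ otherwise.

Put $c(\la)=\frac12|\la+\rho|^2$. This function increases strictly along the dominance order. A pair $(\al,s)$ in \eqref{sum} satisfies $c(\la)-c(\nu)=s(h_\al-s)$.

\begin{lem}\label{qrigid}
Let $f$ be a bijection between saturated sets of type $A$ which preserves $d^e_{\la\nu}$ for all $e\ge2$. Then $f$ is an order isomorphism and preserves labels. If the two sets lie in the same class, then $f$ is the restriction of a diagram automorphism.
\end{lem}

\begin{proof}
For a cover $\mu<\la$ with label $g$, the only factor of \eqref{sum} has $(s,h_\al-s)=(1,g)$. So $d^e_{\la\mu}$ is $1$ if $e\mid g$, and $0$ otherwise. Since $g\ge2$, the first assertion follows.

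For the second, we can repeat the proof of Theorem \ref{rigid} once we know that the numbers $d^e$ separate the twins restricting to rows 1 to 4 of Table \ref{T1}. For these twins, $\{s,h_\al-s\}$ is $\{1,6\}$ for $(\la,\nu)$ and $\{2,3\}$ for $(\la',\nu)$. Any term for a weight $\eta>\nu$ therefore has $s(h_\al-s)<6$. So at $e=6$ the part of the Jantzen sum involving highest weights $\eta\ge\nu$ is $\chi(\nu)$ for $\la$, and zero for $\la'$. Hence $d^6_{\la\nu}=1$ and $d^6_{\la'\nu}=0$.
\end{proof}

\begin{thm}\label{GL}
Let $\Pi\subseteq\Lambda^+(n,r)$ and $\Pi'\subseteq\Lambda^+(n',r')$ be saturated, with at least two elements. For a bijection $f:\Pi\to\Pi'$, the following are equivalent.
\begin{enumerate}
\item $n=n'$, and $f$ is a complement or a shift.
\item An isomorphism of $\Z[q,q^{-1}]$-algebras $S(n,\Pi)\simeq S(n',\Pi')$ induces $f$ on the simple modules over $\Q(q)$.
\item An isomorphism $S_\Z(n,\Pi)\simeq S_\Z(n',\Pi')$ induces $f$.
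\item For every $q\in\C^\times$ there is an isomorphism $S_{\C,q}(n,\Pi)\simeq S_{\C,q}(n',\Pi')$ sending each $\Delta(\la)$ to $\Delta(f\la)$.
\end{enumerate}
\end{thm}

\begin{proof}
By \cite[Theorem 6.3 and Appendix, Remark 7]{FHK}, (1) implies (2) and (4). Specializing $q$ to $1$ shows that (2) implies (3). The two diagram automorphisms of type $A$ act on partitions as shifts and complements, so (3) implies (1) by Theorem \ref{main}. Under (4), $f$ preserves dimensions and all the numbers $d^e_{\la\nu}$. By Lemma \ref{qrigid} and Proposition \ref{recover} we may identify the two classes. The second assertion of Lemma \ref{qrigid} then gives (1).
\end{proof}

\section{Application: Morita equivalences}

Consider the following bijections between saturated sets of partitions, and their inverses.
\begin{itemize}
\item[(M1)] Complements.
\item[(M2)] Regarding a subset of $\Lambda^+(n,r)$ as a subset of $\Lambda^+(n',r)$, where $n,n'\ge r$.
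\item[(M3)] The order isomorphism $\{(2,1),(3,0)\}\to\{(1,1,1),(2,1,0)\}$.
\end{itemize}

\begin{thm}\label{morita}
For $\Pi$, $\Pi'$ and $f$ as in Theorem \ref{GL}, the following are equivalent.
\begin{enumerate}
\item $f$ is a composite of bijections {\rm(M1), (M2), (M3)}.
\item A Morita equivalence between $S_\Z(n,\Pi)$ and $S_\Z(n',\Pi')$ induces $f$.
\item $d^e_{f\la,f\nu}=d^e_{\la\nu}$ for all $\la,\nu\in\Pi$ and all $e\ge2$.
\end{enumerate}
\end{thm}

\begin{proof}
Each of the three bijections satisfies (2) and (3). For (M1) this is \cite{FHK}. The bijection (M2) comes from truncation by a sum of weight idempotents which includes all dominant ones; see \cite[6.5]{G} and \cite[4.2]{D2}. For (M3), use Lemma \ref{small} and the fact that both labels are $3$.

Now assume (2) or (3). Then $f$ is an order isomorphism preserving labels. If the two classes coincide, $f$ is the restriction of a diagram automorphism, and (1) holds. These statements follow from Lemmas \ref{invariance} and \ref{labels} and Theorem \ref{rigid} under (2), and from Lemma \ref{qrigid} under (3). We may compose $f$ with any of the three bijections, and we use shifts to pass to the notation of Section \ref{atoms}.

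\textbf{Step 1: one of the classes is $P(1,1)$.} We may assume that $\Pi\subseteq P(1,1)$, that $\Pi'\subseteq P(3,l)$, and that the atom of $\Pi'$ is $(2,1,0^{l+1})$. A cover of this weight either has label at most $3$, or has $l\ge2$ and a negative last entry, and so lies above both atoms. But $\Pi$ is a chain with labels $3,5,\dots$. Hence $|\Pi|=2$, and up to a shift $f$ is (M3) followed by (M2).

\textbf{Step 2: neither class is $P(1,1)$.} Choose an atom of $\Pi$ and apply (M1). We may then assume that $\Pi\subseteq P(j,l)$ and $\Pi'\subseteq P(j,l')$ with $j\ge2$, and that $f$ matches the atoms $(2,1^{j-2})$. If $l=l'$ we are done, so by symmetry let $l>l'$. If $\Pi$ consists of partitions, (M2) moves it into $P(j,l')$, and again we are done.

Suppose instead that $\Pi$ contains a weight with a negative last entry. If $l\ge2$, then $\Pi$ contains $\theta'$, and comparing the labels of the second atoms gives $l=l'$. So $l=1$, $l'=0$ and $\zeta\in\Pi$. The weight $\zeta$ covers $\theta$ with label $2$. In $P(j,0)$ the covers of $\theta$ have label $4$ if $j=2$, label $3$ if $j=3$, and label $j-2$ if $j\ge4$. Hence $j=4$ and $f\zeta=(2,2,0,0)$.

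Restrict $f$ to the weights at most $\zeta$ and apply (M2). This gives a bijection within $P(4,1)$ which satisfies (2) or (3) and moves $\zeta$. But the only diagram automorphism preserving $P(4,1)$ is the identity, a contradiction.
\end{proof}

\section{Application: Isomorphisms over every field that are not integral}

In Theorem \ref{GL}(4) one bijection serves for all $q$. We show that this requirement cannot be dropped, even if all fields are allowed.

We use dominant weights of $GL_n$ with sum zero, and put $\la^*=(-\la_n,\dots,-\la_1)$. After a shift by a large $m$, a finite set of such weights becomes a set of partitions, and $*$ becomes $T_{2m}$. Call $\la$ and $\mu$ \emph{$e$-linked} if the entries of $\la+\rho$ and $\mu+\rho$ agree modulo $e$ up to a permutation. This relation is preserved by $*$.

\begin{thm}\label{partial}
Let $\Pi=\Pi_0\sqcup\Sigma_1\sqcup\Sigma_2$ and $\Pi'=\Pi_0\sqcup\Sigma_1\sqcup\Sigma_2^*$ be saturated, with $\Pi_0^*=\Pi_0$. Suppose that for every $e\ge2$ no element of $\Sigma_1$ is $e$-linked to an element of $\Sigma_2\cup\Sigma_2^*$. Then $S_{k,q}(n,\Pi)\simeq S_{k,q}(n,\Pi')$ for every field $k$ and every $q\in k^\times$.
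\end{thm}

\begin{proof}
For any finite set $\Gamma$ of dominant weights, Donkin defines a $k$-algebra $S(\Gamma)$ whose modules are those with composition factors labelled by $\Gamma$. He proves that $S(\Gamma)\simeq S(\Gamma^*)$ \cite[Appendix, Principle 3]{FHK}.

Let $e$ be minimal with $1+q+\dots+q^{e-1}=0$. If there is no such $e$, both algebras are split semisimple, with simple modules of the same dimensions. Otherwise weights in the same block are $e$-linked \cite{JM}. Let $\mathcal B$ be the set of weights $e$-linked to an element of $\Sigma_2\cup\Sigma_2^*$. Then
\[
S(\Pi)=S(\Pi\setminus\mathcal B)\times S(\Pi\cap\mathcal B),
\]
and similarly for $\Pi'$. Since $\mathcal B^*=\mathcal B$ and $\mathcal B\cap\Sigma_1=\emptyset$, we have $\Pi'\setminus\mathcal B=\Pi\setminus\mathcal B$ and $\Pi'\cap\mathcal B=(\Pi\cap\mathcal B)^*$. Take the identity on the first factor and Donkin's isomorphism on the second.
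\end{proof}

\begin{cor}\label{localglobal}
For each $n\ge3$ there are infinitely many pairs of saturated sets, of unbounded size, whose generalized Schur algebras are isomorphic over every field and for every $q\ne0$, but are not Morita equivalent over $\Z$.
\end{cor}

\begin{proof}
Let $t\ge0$ be an integer, and put
\begin{align*}
\la&=(10,-1,-9)+t(5,-1,-4),&\mu&=\la+(1,-3,2)&&\text{if }n=3,\\
\la&=(t+4,t+3,t,0^{n-4},-3t-7),&\mu&=\la+(1,-2,1,0^{n-3})&&\text{if }n\ge4.
\end{align*}
Both weights are dominant, neither is fixed by $*$, and $c(\mu^*)=c(\mu)=c(\la)+1$. Let $\Pi_0$ be the set of dominant weights $\nu$ with sum zero and $c(\nu)<c(\la)$. It is finite, saturated and stable under $*$. Along a cover $c$ increases by the label, hence by at least $2$. So
\[
\Pi=\Pi_0\cup\{\la,\mu\}\quad\text{and}\quad\Pi'=\Pi_0\cup\{\la,\mu^*\}
\]
are saturated.

Suppose that $\nu+\rho=w(\la+\rho)+e\gamma$ for a permutation $w$ and an integer vector $\gamma$ with sum zero. Then $|\gamma|^2$ is even and $(w(\la+\rho),\gamma)$ is an integer, so $e$ divides $c(\nu)-c(\la)$. Therefore $\la$ is not $e$-linked to $\mu$ or $\mu^*$ for any $e\ge2$, and Theorem \ref{partial} applies.

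By Lemmas \ref{invariance} and \ref{labels} and Theorem \ref{rigid}, a Morita equivalence over $\Z$ would force $\Pi'=\Pi$ or $\Pi'=\Pi^*$. Neither holds, because $\mu\notin\Pi'$ and $\la^*\notin\Pi'$.
\end{proof}

\end{document}
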